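\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\eps{\varepsilon}
\def\lc{\lesssim}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\supp{\operatorname{supp}}
\def\inn#1#2{\langle#1,#2\rangle}

\begin{document}
\title[Spherical means at the endpoint $p=1$]{Spherical means of measures and\\ convergence along sparse sets of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spherical means $A_r$ in $\R^d$, $d\ge2$, at the endpoint $p=1$. For an arbitrary finite measure $\mu$ we determine the Lebesgue decomposition of $A_r\mu$ for almost every $r$, by a Wiener type condition that does not involve $r$. In particular, absolute continuity obeys a zero--one law in the radius. We then show that if $r_k\downarrow0$ and $\sum_k r_{k+n}/r_k<\infty$ for some $n$, then $A_{sr_k}f(x)\to f(x)$ for every $f\in L^1$ and almost every $(x,s)$. In the plane this condition is also necessary. The main tool is that, along a pencil of tangent spheres, spherical integrals are boundary values of a positive harmonic function of the curvature.
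\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\sigma$ be the rotation invariant probability measure on $S^{d-1}$. For $r>0$ and $E\subset(0,\infty)$ put
\[A_rf(x)=\int f(x-r\omega)\,d\sigma(\omega),\qquad M_Ef=\sup_{r\in E}|A_rf|.\]
If $\mu$ is a finite positive Borel measure, $A_r\mu$ denotes the image of $\mu\times\sigma$ under $(y,\omega)\mapsto y+r\omega$. This paper concerns two questions at the endpoint $p=1$. Which part of $A_r\mu$ is absolutely continuous? And along which sequences of radii do the means of an integrable function converge almost everywhere?

For $p>1$ the behavior of $M_E$ is governed by fractal dimensions of $E$. After the theorems of Stein \cite{St} and Bourgain \cite{Bo} for the full set of radii, Seeger, Wainger and Wright \cite{SWW} found the critical $L^p$ exponent of every $E$. Roos and Seeger \cite{RS} showed how the Assouad spectrum enters the $L^p$ improving bounds. These invariants do not distinguish between lacunary sequences, where the question for $p=1$ arises. For $E=2^{\mathbb Z}$, Christ \cite{Ch} proved an $H^1\to L^{1,\infty}$ bound. Seeger, Tao and Wright \cite{STW} proved convergence in $L\log\log L$, and Cladek and Krause \cite{CK} came close to $L\log\log\log L$. Recently Lai and Liu \cite{LL} showed that dyadic means of an integrable function can diverge almost everywhere, and that the weak type $(1,1)$ constant for $N$ consecutive powers of two is $\gtrsim\log N$. We know of no earlier convergence theorem for all of $L^1$, however sparse the radii.

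The first question is a borderline problem of projection theory. Finite $1$-energy is sufficient for absolute continuity (see \cite{Ma}), but it is not necessary, as arc length shows. For sets of finite length there is a Besicovitch projection theorem for circles \cite{ST}. Our first result applies to all measures.

We call $(y,\omega)\in\R^d\times S^{d-1}$ a \emph{flag}, and write $N_\omega(z)=|z|^2+|\inn z\omega|$. Let $\G=\G(\mu)$ be the set of flags for which
\begin{equation}\label{eq:G}
\int_{z\ne0}\frac{|z|^2}{N_\omega(z)^2}\,d\mu(y+z)<\infty\quad\text{and}\quad
\sup_{\rho>0}\frac{\mu\{y+z:N_\omega(z)\le\rho\}}{\rho}<\infty .
\end{equation}
The integral is a parabolic relative of the conical energies in \cite{CT}.

\begin{thm}\label{thm:ac}
Let $\mu$ be a finite positive Borel measure on $\R^d$, $d\ge2$.

(i) For almost every $r>0$, the absolutely continuous part of $A_r\mu$ is the image of $(\mu\times\sigma)|_{\G}$ under $(y,\omega)\mapsto y+r\omega$.

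(ii) For almost every $x\in\R^d$, the absolutely continuous part of the image of $\mu$ under $y\mapsto|x-y|$ is the image of the restriction of $\mu$ to $\{y:(y,\frac{x-y}{|x-y|})\in\G\}$.
\end{thm}

Thus the mass of the absolutely continuous part of $A_r\mu$ is the same for almost all $r$, and we obtain a zero--one law.

\begin{cor}
If $A_r\mu$ is absolutely continuous for a set of radii of positive measure, then it is so for almost every $r$. This happens if and only if \eqref{eq:G} holds $\mu\times\sigma$-almost everywhere. The same zero--one law holds for singularity, with \eqref{eq:G} failing almost everywhere.
\end{cor}

We turn to the second question. Let $E=\{r_k\}$ be indexed increasingly by an interval of integers, and define
\[\nu(E)=\inf\Big\{n\ge1:\sum_k\frac{r_k}{r_{k+n}}\le n\Big\},\]
where the sum runs over those $k$ for which both radii exist.

\begin{thm}\label{thm:weak}
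For $d\ge2$, $f\in L^1(\R^d)$ and $\lambda>0$,
\[\int_1^2|\{x:M_{sE}f(x)>\lambda\}|\,ds\le C_d\,\nu(E)\,\frac{\|f\|_1}{\lambda}.\]
\end{thm}

For $N\ge2$ consecutive powers of two we have $\nu(E)\approx\log N$, the growth found in \cite{LL}. The theorem also covers many infinite sets, and in the plane it covers all that it possibly could.

\begin{thm}\label{thm:conv}
Let $r_1>r_2>\dots$ tend to zero, and consider the condition
\begin{equation}\label{eq:cond}
\sum_k\frac{r_{k+n}}{r_k}<\infty\quad\text{for some }n\ge1.
\end{equation}

(i) Let $d\ge2$ and assume \eqref{eq:cond}. Then for every $f\in L^1_{\mathrm{loc}}(\R^d)$ we have $A_{sr_k}f(x)\to f(x)$ for almost every $(x,s)\in\R^d\times(0,\infty)$.

(ii) Let $d=2$ and assume that \eqref{eq:cond} fails. Then there is a nonnegative $f\in L^1(\R^2)$ with $\limsup_kA_{sr_k}f(x)=\infty$ for almost every $(x,s)$.
\end{thm}

For example, $r_k=1/k!$ satisfies \eqref{eq:cond}, whereas $2^{-k}$ and $(\log k)^{-k}$ do not. Part (ii) does not follow from \cite{LL}. The examples there are tuned to the exact ratios of finitely many radii, and we need one function for a continuum of them.

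\begin{remark}
Our results concern almost every radius, or almost every dilate of a sequence. We do not prove them for a prescribed $r$ or $s$, and we prove the converse in Theorem \ref{thm:conv} only in the plane. See \S\ref{sec:open}.
\end{remark}

The idea behind the positive results is the following. The spheres through $y$ with normal $\omega$ form a pencil, parametrized by curvature. The integrals of $\mu$ over these spheres are the boundary values of the real part of a holomorphic function on a half plane. The imaginary part is a Hilbert transform in the radius at a fixed center, and so is of weak type $(1,1)$. It follows that a typical spherical integral is bounded \emph{from below}, as well as from above, by one linear potential of $\mu$. This use of the Poisson formula is familiar from spectral averaging, and Theorem \ref{thm:ac} resembles the Simon--Wolff criterion \cite{SiW}.

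\subsection*{Summary of the paper}
\begin{itemize}
\item[--] In \S\ref{sec:setup} we introduce the holomorphic function, prove Theorem \ref{thm:ac}, and reduce Theorems \ref{thm:weak} and \ref{thm:conv}(i) to Proposition \ref{prop:lac}.
\item[--] In \S\ref{sec:cube} and \S\ref{sec:L2} we prove that proposition. As in \cite{Ch,STW} we combine a Calder\'on--Zygmund decomposition with an $L^2$ estimate. The latter uses analytic truncation, a device from the interpolation theory of Hardy spaces \cite{Ki}.
\item[--] In \S\ref{sec:blinds} we construct random Venetian blinds, in the tradition of Davies \cite{Da} and Falconer \cite{Fa}.
\item[--] In \S\ref{sec:nec} we prove Theorem \ref{thm:conv}(ii). From \cite{LL} we take the outer scheme: one set of directions serves a block of radii, a density is replaced by small random copies of a pattern, and level sets are estimated through supports and $L^2$ norms. The pattern and the choice of directions are different.
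\end{itemize}

\subsection*{Notation}
Implicit constants in $\lc$ and $\approx$ depend only on $d$. The area of $S^{d-1}$ is $c_d$. Probability and expectation are $\P$ and $\E$, and $\tilde f(x)=f(-x)$.

\section{Setup and preliminary reductions}\label{sec:setup}

\subsection{Cauchy integrals}
Let $\mu\ne0$ be a finite positive measure and let $\Delta_x$ be its image under $y\mapsto|x-y|^2$. For $\im w>0$ define
\[G\mu(x,w)=\int\frac{d\mu(y)}{i(|x-y|^2-w)}=\int\frac{d\Delta_x(a)}{i(a-w)}.\]
Then $\re G\mu$ is $\pi$ times the Poisson integral of $\Delta_x$. We use three classical facts for each fixed $x$ (see \cite[Ch.~I, III]{Ga} and \cite[Ch.~7, 11]{Ru}). First, the limit $G\mu(x,a)$ of $G\mu(x,a+i\epsilon)$ as $\epsilon\downarrow0$ exists and is finite for almost every real $a$, and its real part is $\pi\,d\Delta_x/da$. Second, $\re G\mu(x,a+i\epsilon)\to\infty$ almost everywhere with respect to the singular part of $\Delta_x$. Third,
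\begin{equation}\label{eq:kolm}
|\{a:|G\mu(x,a)|\ge T\}|\lc\|\mu\|/T.
\end{equation}
In particular, for $0\le f\in L^1$ and almost every $(x,r)$,
\begin{equation}\label{eq:ReG}
\re Gf(x,r^2)=\tfrac{\pi c_d}{2}\,r^{d-2}A_rf(x).
\end{equation}

\subsection{Spheres through a flag}
Fix a flag $(y,\omega)$ and $\delta>0$, and set
\[H_\delta(\zeta)=\int\frac{d\mu(y+z)}{\delta+\zeta|z|^2-2i\inn z\omega},\qquad\re\zeta\ge0.\]
The denominator has real part at least $\delta$. So $H_\delta$ is bounded and continuous, holomorphic for $\re\zeta>0$, and has positive real part. Since $|r\omega-z|^2-r^2=|z|^2-2r\inn z\omega$, we have the basic identity
\begin{equation}\label{eq:key}
H_\delta(i/r)=r\,G\mu(y+r\omega,\,r^2+ir\delta),\qquad r>0.
\end{equation}
For $\tau>0$ define the potential
\[U_{\tau,\delta}(y,\omega)=\re H_\delta(\tau)=\int\frac{\delta+\tau|z|^2}{(\delta+\tau|z|^2)^2+4\inn z\omega^2}\,d\mu(y+z).\]

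\begin{lem}\label{lem:pencil}
Let $R,T>0$ and $dm_R=\frac{R\,dr}{\pi(R^2+r^2)}$ on $(0,\infty)$. Then
\[\int\re H_\delta(i/r)\,dm_R\le U_{1/R,\delta},\qquad
m_R\{r:|H_\delta(i/r)|\le T\}\le\frac{4T}{U_{1/R,\delta}}.\]
\end{lem}

\begin{proof}
Let $\phi\ge0$ be bounded and continuous on the closed right half plane and harmonic inside. The Poisson formula at $1/R$, with the negative imaginary axis discarded, gives $\int\phi(i/r)\,dm_R\le\phi(1/R)$. For the first inequality take $\phi=\re H_\delta$. For the second take $\phi=\re\frac{T}{T+H_\delta}$. Then $\phi\ge T^2/|T+H_\delta|^2\ge\frac14$ where $|H_\delta|\le T$, while $\phi(1/R)\le T/U_{1/R,\delta}$.
\end{proof}

Suppose that $\mu=f\,dy$ with $f$ bounded and compactly supported. Then $U_{\tau,\delta}\to U_\tau:=U_{\tau,0}<\infty$ as $\delta\to0$. Indeed, the part with numerator $\tau|z|^2$ converges monotonically. Integrating first in the direction $\omega$ shows that its limit is finite and that the part with numerator $\delta$ tends to zero. Now Lemma \ref{lem:pencil}, \eqref{eq:ReG}, \eqref{eq:key} and Fatou's lemma give, for almost every flag,
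\begin{gather}
\int_1^2A_{sR}f(y+sR\omega)\,ds\lc R^{1-d}\,U_{1/R}(y,\omega),\label{eq:up}\\
|\{s\in[1,2]:|Gf(y+sR\omega,s^2R^2)|<T\}|\lc\frac{RT}{U_{1/R}(y,\omega)}.\label{eq:low}
\end{gather}

\subsection{Proof of Theorem \ref{thm:ac}}
We have
\[U_{1,\delta}\approx\int\frac{|z|^2\,d\mu(y+z)}{(\delta+N_\omega(z))^2}+\int\frac{\delta\,d\mu(y+z)}{(\delta+N_\omega(z))^2}.\]
The suprema over $\delta>0$ of these two terms are comparable to the two quantities in \eqref{eq:G}. Hence $\G=\{\sup_\delta U_{1,\delta}<\infty\}$.

Let $\Lambda$ be the image of $\mu\times\sigma\times dr$ under $(y,\omega,r)\mapsto(y+r\omega,r^2)$. By polar coordinates about $y$,
\[d\Lambda(x,a)=c_d^{-1}a^{(1-d)/2}\,d\Delta_x(a)\,dx\quad\text{on }\{a>0\}.\]
Consider the Borel sets
\begin{align*}
Z_1&=\{(x,a):\lim_{\epsilon\to0}\re G\mu(x,a+i\epsilon)=\infty\},\\
Z_2&=\{(x,a):\limsup_{\epsilon\to0}|G\mu(x,a+i\epsilon)|=\infty\}.
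\end{align*}
By the facts recalled above, $\Lambda$ is absolutely continuous off $Z_1$, and $Z_2$ is Lebesgue null.

Let $(y,\omega)\in\G$. By Lemma \ref{lem:pencil} and Fatou's lemma, $\liminf_{\delta\to0}\re H_\delta(i/r)$ is finite for almost every $r$. For such $r$, \eqref{eq:key} gives $(y+r\omega,r^2)\notin Z_1$.

Let $(y,\omega)\notin\G$. Since $U_{1,\delta}\le\|\mu\|/\delta$, there are $\delta_j\to0$ with $U_{1,\delta_j}\to\infty$. By Lemma \ref{lem:pencil}, $|H_{\delta_j}(i/r)|\to\infty$ in $m_1$-measure, and hence almost everywhere along a subsequence. So $(y+r\omega,r^2)\in Z_2$ for almost every $r$.

Thus the part of $\Lambda$ coming from $\G$ is absolutely continuous and the rest is singular. Both properties pass to almost every slice. Slicing in $a$ gives (i), and slicing in $x$ gives (ii). \qed

\subsection{Reduction to lacunary sets}
The next proposition is proved in \S\ref{sec:cube} and \S\ref{sec:L2}.

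\begin{prop}\label{prop:lac}
Let $r_1<\dots<r_N$ and suppose that $\rho_k=r_k/r_{k+1}\le2^{-10}$. Then for $0\le f\in L^1$,
\[\int_1^2|\{\max_kA_{sr_k}f>\lambda\}|\,ds\lc\Big(1+\sum_k\rho_k^{1/10}\Big)\frac{\|f\|_1}\lambda.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We may assume that $E$ is finite and $f\ge0$. Let $n=\nu(E)$. We have $r_{k+3n}\ge2r_k$, since otherwise $2n+1$ of the ratios $r_j/r_{j+n}$ exceed $1/2$. Hence $r_k/r_{k+30n}\le2^{-10}$. By the inequality of arithmetic and geometric means,
\[\sum_k\Big(\frac{r_k}{r_{k+30n}}\Big)^{1/10}\le\frac1{10}\sum_{i=0}^9\sum_k\frac{r_{k+in}}{r_{k+(i+1)n}}\le n.\]
Apply Proposition \ref{prop:lac} to each residue class modulo $30n$ and add.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}(i)]
The sum in \eqref{eq:cond} decreases with $n$, so $\nu(\{r_k\})<\infty$. Convergence is clear for continuous $f$. Theorem \ref{thm:weak} and density extend it to $f\in L^1$, for almost every $(x,s)\in\R^d\times[1,2]$. Now localize in $x$ and replace $r_k$ by $2^jr_k$, $j\in\mathbb Z$.
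\end{proof}

\subsection{Open problems}\label{sec:open}
It would be interesting to know whether Theorem \ref{thm:ac}(i) holds for every radius, and Theorem \ref{thm:weak} for every dilate. This seems to require a substitute for \eqref{eq:low} that involves no average. We expect Theorem \ref{thm:conv}(ii) to hold in all dimensions, but our construction is planar.

\section{Proof of Proposition \ref{prop:lac}: A single cube}\label{sec:cube}

We may assume that $N\ge2$. Put $\rho_0=\rho_N=0$ and
\[\eps_k=\max(\rho_{k-1},\rho_k)^{1/10}\le\tfrac12,\qquad B=1+\sum_k\eps_k\lc1+\sum_k\rho_k^{1/10}.\]
The intervals $(\eps_kr_k,r_k]$ are disjoint, and
\begin{equation}\label{eq:eps}
r_k/r_{k'}\le\min(\eps_k,\eps_{k'})^{10}\quad\text{for }k<k'.
\end{equation}
We need two estimates. The first says that the mass of a single cube is rarely seen at a height near $\lambda$.

\begin{prop}\label{prop:cube}
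Let $f\ge0$ be bounded and supported in a cube $Q$. Then
\[\sum_{k:\,r_k\ge\diam Q}\int_1^2\int_{\{\eps_k\lambda<A_{sr_k}f\le\lambda/\eps_k\}}A_{sr_k}f\,dx\,ds\lc B\|f\|_1.\]
\end{prop}

The second says that small contributions from many cubes rarely add up. It is proved in \S\ref{sec:L2}.

\begin{prop}\label{prop:L2}
Let $R>0$ and $0<\eps\le\frac12$. Let $\{Q\}$ be disjoint dyadic cubes with $\diam Q\le\eps R$. Let $f_Q\ge0$ be supported in $Q$, with $m_Q=\|f_Q\|_1\le2^d\lambda|Q|$. Then, for some $C_0=C_0(d)$,
\[\int_1^2\Big|\Big\{\sum_Q\min(A_{sR}f_Q,\eps\lambda)>C_0\lambda\Big\}\Big|\,ds\lc\frac\eps\lambda\sum_Qm_Q.\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:lac} given Propositions \ref{prop:cube} and \ref{prop:L2}]
By monotone convergence we may take $f$ bounded. Let $Q$ run over the maximal dyadic cubes on which the average of $f$ exceeds $\lambda$, and let $f_Q=f1_Q$. Then $f\le\lambda$ almost everywhere off these cubes. Let $\Omega$ be the union of their $2\diam Q$-neighborhoods, so that $|\Omega|\lc\|f\|_1/\lambda$.

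Let $r=sr_k$. If $\diam Q>r_k$ then $A_rf_Q$ vanishes off $\Omega$. Let $\Omega_{k,s}$ be the union over $Q$ of the sets $\{A_rf_Q>\lambda/\eps_k\}$. Its measure is at most $\eps_k\|f\|_1/\lambda$. Off $\Omega\cup\Omega_{k,s}$ we have
\begin{multline*}
A_rf\le\lambda+\sum_{\eps_kr_k<\diam Q\le r_k}A_rf_Q
+\sum_{\diam Q\le\eps_kr_k}A_rf_Q\,1_{\{\eps_k\lambda<A_rf_Q\le\lambda/\eps_k\}}\\
+\sum_{\diam Q\le\eps_kr_k}\min(A_rf_Q,\eps_k\lambda).
\end{multline*}
Each cube occurs in the first sum for at most one $k$. So the $L^1(dx\,ds)$ norms of the first sums add up over $k$ to at most $\|f\|_1$. Those of the second sums add up to $O(B\|f\|_1)$, by Proposition \ref{prop:cube}. The third sum exceeds $C_0\lambda$ on a set of $(x,s)$ of measure $O(\eps_k\|f\|_1/\lambda)$, by Proposition \ref{prop:L2}. Chebyshev's inequality now gives the assertion at height $(C_0+3)\lambda$.
\end{proof}

\subsection{Comparison of potentials}
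To prove Proposition \ref{prop:cube} we must compare the potentials that belong to different radii.

\begin{lem}\label{lem:compare}
Let $f\ge0$ be bounded and supported in $Q$. Let $y\in Q$ and $0<\tau'\le\tau\le1/\diam Q$. Then for $t,T>0$,
\[\sigma\{\omega:U_\tau(y,\omega)\le t,\ U_{\tau'}(y,\omega)>T\}\lc(t/T)^{1/2}.\]
\end{lem}

\begin{proof}
Fix $z$ with $0<|z|\le\diam Q$, and put $b=\tau|z|\le1$, $b'=\tau'|z|$. The kernel of $U_\tau$ is $|z|^{-1}p_b(\omega)$, where
\[p_b(\omega)=\frac{b}{b^2+4\xi(\omega)^2},\qquad\xi(\omega)=\inn{z/|z|}{\omega}.\]
Let $C(\omega,b)$ be the cap of chordal radius $b$ about $\omega$. We claim that
\begin{equation}\label{eq:cap}
\frac1{\sigma(C(\omega,b))}\int_{C(\omega,b)}p_{b'}\,d\sigma\lc p_b(\omega).
\end{equation}
If $|\xi(\omega)|\ge2b$, then $p_{b'}\le b'/\xi(\omega)^2\lc p_b(\omega)$ on the cap. Otherwise $p_b(\omega)\approx1/b$. The distribution of $\xi$ on the cap has density $O(1/b)$ on $[-\frac12,\frac12]$, and $p_{b'}\le1$ where $|\xi|>\frac12$. This gives \eqref{eq:cap}.

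Let $V=\{\omega:U_\tau(y,\omega)\le t\}$ and $\beta>0$. Let $V'$ be the set of $\omega\in V$ such that $\sigma(C\cap V)\ge\beta\sigma(C)$ for every cap $C$ centered at $\omega$. The Besicovitch covering theorem gives $\sigma(V\setminus V')\lc\beta$. By Fubini's theorem and \eqref{eq:cap},
\[\int_{V'}p_{b'}\,d\sigma\le\frac1\beta\int p_{b'}(\omega)\frac{\sigma(C(\omega,b)\cap V)}{\sigma(C(\omega,b))}\,d\sigma(\omega)\lc\frac1\beta\int_Vp_b\,d\sigma.\]
Integrating against $|z|^{-1}f(y+z)\,dz$ yields $\int_{V'}U_{\tau'}\,d\sigma\lc t/\beta$. So the set in the lemma has measure $\lc\beta+t/(\beta T)$. Choose $\beta=(t/T)^{1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cube}}
Normalize $\|f\|_1=1$ and give $(y,\omega,s)$ the probability measure $f(y)\,dy\,d\sigma\,ds$, with $s\in[1,2]$. For the indices $k$ in the sum put
\[x_k=y+sr_k\omega,\qquad X_k=A_{sr_k}f(x_k),\qquad u_k=\frac{U_{1/r_k}(y,\omega)}{\lambda r_k^{d-1}}.\]
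Given $s$, the point $x_k$ has density $A_{sr_k}f$. So the $k$th term of the sum equals $\P(\eps_k\lambda<X_k\le\lambda/\eps_k)$. By \eqref{eq:up} and Chebyshev's inequality,
\begin{equation}\label{eq:a}
\P(X_k>\eps_k\lambda,\ u_k\le\eps_k^2)\lc\eps_k.
\end{equation}

Next let $T=\eps_k^{-2}\lambda r_k^{d-2}$ and $Y_k=|Gf(x_k,s^2r_k^2)|$. By \eqref{eq:low},
\[\P(Y_k<T,\ u_k>\eps_k^{-3})\lc\eps_k.\]
The point $x_k$ lies in a fixed ball $D$ of radius $3r_k$. Substituting $a=s^2r_k^2$ and using \eqref{eq:kolm}, we get
\begin{align*}
\P(X_k\le\lambda/\eps_k,\ Y_k\ge T)&\le\frac{\lambda}{\eps_k}\int_1^2|\{x\in D:|Gf(x,s^2r_k^2)|\ge T\}|\,ds\\
&\lc\frac\lambda{\eps_k}\cdot\frac{r_k^{d-2}}{T}=\eps_k.
\end{align*}
Therefore
\begin{equation}\label{eq:b}
\P(X_k\le\lambda/\eps_k,\ u_k>\eps_k^{-3})\lc\eps_k.
\end{equation}

By \eqref{eq:a} and \eqref{eq:b} it remains to bound $\sum_k\P(\mathcal M_k)$, where $\mathcal M_k=\{\eps_k^2<u_k\le\eps_k^{-3}\}$. For $k<k'$, Lemma \ref{lem:compare} and \eqref{eq:eps} give
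\[\P(\mathcal M_k\cap\mathcal M_{k'})\lc\Big(\frac{\eps_k^{-3}r_k^{d-1}}{\eps_{k'}^2r_{k'}^{d-1}}\Big)^{1/2}\le\Big(\frac{r_k}{r_{k'}}\Big)^{1/4}.\]
By lacunarity the sum over $k'>k$ is $O(\rho_k^{1/4})=O(\eps_k)$. Since
\[\sum_k1_{\mathcal M_k}\le1+\sum_{k<k'}1_{\mathcal M_k\cap\mathcal M_{k'}},\]
we conclude that $\sum_k\P(\mathcal M_k)\lc B$. \qed

\section{Proof of Proposition \ref{prop:L2}: An $L^2$ estimate}\label{sec:L2}

We may assume that there are finitely many cubes. We may also assume that they lie in one dyadic cube $Q^*$ of side $\approx R$, because a sphere of radius at most $2R$ meets only $O(1)$ such cubes. Then only points $x$ in a ball $D\supset Q^*$ of radius $O(R)$ matter, and we translate its center to the origin. Put
\[t=\eps\lambda R^{d-2},\qquad h=\eps R^2,\qquad G_Q=Gf_Q,\qquad\Psi_Q=\frac{tG_Q}{t+G_Q}.\]
Since $\re G_Q\ge0$, we have $|\Psi_Q|\le t$ and
\begin{equation}\label{eq:Psi}
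\tfrac12\min(\re G_Q,t)\le\re\Psi_Q\le\re G_Q+|G_Q|^2/t.
\end{equation}

\subsection{The spectrum of the truncation}
The reason for truncating in this way is that it respects the frequency localization of $G_Q$.

\begin{lem}\label{lem:spec}
For $\im w>0$,
\[\Psi_Q(x,w)=\int_0^\infty e^{i\tau(w-|x|^2)}\psi_Q(x,\tau)\,d\tau,\]
where $|\psi_Q|\le m_Q$ and $\int_0^\infty|\psi_Q(x,\tau)|^2\,d\tau\le tm_Q$. For each $\tau>0$ the Fourier transform of $\psi_Q(\cdot,\tau)$ is supported in $2\tau\overline Q$.
\end{lem}

\begin{proof}
Fix $x$. The function $\Psi_Q(x,\cdot)$ is bounded and holomorphic with nonnegative real part, and $v\Psi_Q(x,iv)\to m_Q$ as $v\to\infty$. Hence the boundary function $\phi=\re\Psi_Q(x,\cdot)$ satisfies $0\le\phi\le t$ and $\int\phi=\pi m_Q$, and
\[\Psi_Q(x,w)=\frac1\pi\int\frac{\phi(a)\,da}{i(a-w)}.\]
Since $\frac1{i(a-w)}=\int_0^\infty e^{i\tau(w-a)}d\tau$, the representation holds with $\psi_Q(x,\tau)=\pi^{-1}e^{i\tau|x|^2}\int e^{-i\tau a}\phi(a)\,da$. The two bounds follow from this formula and Plancherel's theorem.

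In the same way $G_Q$ has such a representation, with $\psi_Q$ replaced by
\[\gamma(x,\tau)=\int e^{2i\tau\inn xy-i\tau|y|^2}f_Q(y)\,dy.\]
The power $G_Q^n$ then corresponds to the $n$-fold convolution $\gamma^{*n}$ in $\tau$. If $\tau_j\ge0$, $\sum\tau_j=\tau$ and $y_j\in Q$, then $\sum\tau_jy_j\in\tau Q$ by convexity. So $\gamma^{*n}(x,\tau)$ is the integral of $e^{i\inn x\xi}$ against a measure on $2\tau\overline Q$ of total variation at most $m_Q^n\tau^{n-1}/(n-1)!$. For $\im w>m_Q/t$ we have $\Psi_Q=\sum_{n\ge1}(-t)^{1-n}G_Q^n$. Uniqueness of the Laplace transform gives $\psi_Q=\sum_{n\ge1}(-t)^{1-n}\gamma^{*n}$, and the support assertion follows.
\end{proof}

\subsection{Low frequencies}
Let $x\in D$ and $a\in\R$. By the Cauchy--Schwarz inequality, $|G_Q|^2\le(m_Q/h)\re G_Q$ at $(x,a+ih)$. Also $m_Q\lc\lambda(\eps R)^d\le th$. So \eqref{eq:Psi} gives $\re\Psi_Q\lc\re G_Q$ at this point. As $y$ ranges over $Q$, the quantity $|x-y|^2$ varies by $O(h)$. Hence
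\begin{equation}\label{eq:lowfreq}
\sum_Q\re\Psi_Q(x,a+ih)\lc\lambda\int_{D}\frac{h\,dy}{(|x-y|^2-a)^2+h^2}\lc\lambda R^{d-2}.
\end{equation}

\subsection{High frequencies}
Let $F(x,a)=\sum_Q\big(\Psi_Q(x,a)-\Psi_Q(x,a+ih)\big)$ and $m=\sum_Qm_Q$. Choose a Schwartz function $\chi$ with Fourier support in $B(0,1/R)$ such that $|\chi|\ge1$ on $D$ and $\|\chi\|_2^2\lc R^d$. By Lemma \ref{lem:spec} and Plancherel's theorem in $a$,
\[\int_D\int|F|^2\,da\,dx\le2\pi\int_0^\infty(1-e^{-h\tau})^2\Big\|\chi\sum_Q\psi_Q(\cdot,\tau)\Big\|_2^2\,d\tau.\]

Fix $\tau$ and let $\ell$ be the power of two in $[(R\tau)^{-1},2(R\tau)^{-1})$. The Fourier support of $\chi\psi_Q(\cdot,\tau)$ lies in $2\tau(\overline Q+B(0,\ell))$. Let each cube of side at least $\ell$ form a group by itself. Group the remaining cubes according to the dyadic cube of side $\ell$ that contains them. The $\ell$-neighborhoods of disjoint cubes of side at least $\ell$ have bounded overlap. So, by Plancherel's theorem in $x$, the groups are almost orthogonal. A group of small cubes has total mass $\lc\lambda\min(\ell,R)^d\lc\lambda R^{d-4}\tau^{-2}$. Using $|\psi_Q|\le m_Q$ for these groups, we obtain
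\[\Big\|\chi\sum_Q\psi_Q(\cdot,\tau)\Big\|_2^2\lc\sum_Q\|\chi\psi_Q(\cdot,\tau)\|_2^2+\lambda R^{2d-4}\tau^{-2}m.\]
Since $\int_0^\infty(1-e^{-h\tau})^2\tau^{-2}d\tau\approx h$, it follows that
\begin{equation}\label{eq:highfreq}
\int_D\int|F|^2\,da\,dx\lc R^dtm+\lambda R^{2d-4}hm=2\eps\lambda R^{2d-2}m.
\end{equation}

Finally, \eqref{eq:ReG}, \eqref{eq:Psi} and \eqref{eq:lowfreq} give, for almost every $(x,s)\in D\times[1,2]$,
\[\sum_Q\min(A_{sR}f_Q(x),\eps\lambda)\lc\lambda+R^{2-d}|F(x,s^2R^2)|.\]
By \eqref{eq:highfreq}, the last term exceeds $\lambda$ on a set of $(x,s)$ of measure
\[\lc R^{-2}(\lambda R^{d-2})^{-2}\,\eps\lambda R^{2d-2}m=\eps m/\lambda.\qed\]

\section{Constructions of Venetian blinds}\label{sec:blinds}

From now on $d=2$. Write $e(\vartheta)=(\cos\vartheta,\sin\vartheta)$ and $e^\perp(\vartheta)=(-\sin\vartheta,\cos\vartheta)$. For a bounded, compactly supported density $\varphi$, the integral $\int\varphi*\tilde\varphi(\rho e(\vartheta))\,d\rho$ is the squared $L^2$ norm of the projection of $\varphi$ along $e(\vartheta)$. We need a pattern which, in certain directions, overlaps itself at one scale only.

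\begin{lem}\label{lem:blinds}
Let $L\ge10$, $\eta>0$ and $0\le\theta_0<\dots<\theta_K\le\pi/4$. There are $q\in(0,1/L)$ and a random, uniformly bounded probability density $\varphi$ in the unit disc such that the following hold with $\Gamma=\E(\varphi*\tilde\varphi)$.

(i) For $0\le\vartheta\le\pi/4$ we have $\int\Gamma(\rho e(\vartheta))\,d\rho\lc\max_j|\vartheta-\theta_j|^{-1}$.

(ii) Suppose that $\theta_{j+1}=\theta_j+L\eta$, and put $\ell_j=Lq^{j+1}$ and $W_j=[\theta_j+\eta,\theta_j+2\eta]$. If $\vartheta\in W_j$, then $\Gamma(\rho e(\vartheta))=0$ for $|\rho|>C_*\ell_j$, where $C_*\ge1$ is absolute, and
\[\int_{|\rho|\le\rho_0}\Gamma(\rho e(\vartheta))\,d\rho\lc\frac{\rho_0}{\eta\ell_j}\quad\text{for }\rho_0\ge\ell_j/L.\]

(iii) For $j$ as in (ii), $\supp\varphi$ is covered by $O(1/\ell_j)$ rectangles of size $\ell_j\times\eta\ell_j$ whose long side is parallel to $e(\theta_j)$.
\end{lem}

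\begin{proof}
We use coordinates $(u,v)$ and slopes $m_j=\tan\theta_j$. Choose $q\le\frac1{10L}\min_j(m_{j+1}-m_j)$ with $1/q$ an integer.

Generation $0$ is the segment of slope $m_0$ centered at the origin, with $u$-length $1$. A segment $S$ of generation $j<K$ has slope $m_j$ and $u$-length $q^j$. Its $1/q$ children have slope $m_{j+1}$ and $u$-length $q^{j+1}$. Their midpoints lie on $S$ and form a progression of $u$-step $q^{j+1}$ with uniformly distributed offset. All offsets are independent, and every segment carries the measure $du$. Let $\varphi$ be the measure of generation $K$, convolved with the uniform distribution on a disc of radius $q^{K+1}$. Everything that descends from $S$ lies within $2q^{j+1}$ of $S$.

Let $m=\tan\vartheta\in[0,1]$. For a measure $\kappa$, let $g(\kappa)$ be the density of its image under $(u,v)\mapsto v-mu$. We make two observations.

First, suppose that $m\ge m_j$. For $1\le i\le j$, the projections of siblings of generation $i$ have length $(m-m_i)q^i$ and spacing $(m-m_{i-1})q^i$. The gaps between them have length $(m_i-m_{i-1})q^i>6q^{i+1}$. Hence
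\begin{equation}\label{eq:disjoint}
\text{\parbox{0.8\textwidth}{if $m\ge m_j$, distinct segments of generation $j$, together with their descendants, have disjoint projections.}}
\end{equation}

Second, let $\kappa_i$ be the sum of the measures on a family of segments of generation $i$, and let $\kappa_{i+1}$ be the corresponding sum over their children. The conditional expectation of $\kappa_{i+1}$ is the convolution of $\kappa_i$ with a probability measure. By independence,
\begin{equation}\label{eq:var}
\E\big(\|g(\kappa_{i+1})\|_2^2\,\big|\,\kappa_i\big)\le\|g(\kappa_i)\|_2^2+\sum_S\E\|g_S-\E g_S\|_2^2,
\end{equation}
where $g_S$ is the projected density of the children of $S$.

Suppose that $m<m_i$. Then $(m_{i+1}-m)g_S(p)$ counts the midpoints in a fixed $u$-interval depending on $p$. So it takes only the two integer values nearest to its mean. Except for $p$ in a set of measure $2(m_{i+1}-m)q^{i+1}$, this mean is either $0$ or $\beta=\frac{m_{i+1}-m}{m_i-m}$. The value $\beta$ occurs on a set of measure at most $(m_i-m)q^i$, and there the variance is at most $\beta-1$. On the exceptional set it is at most $\frac14$. Thus
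\[\E\|g_S-\E g_S\|_2^2\le2q^i\,\frac{m_{i+1}-m_i}{(m_{i+1}-m)^2}.\]
Note also that
\begin{equation}\label{eq:sum}
\sum_{i\ge j}\frac{m_{i+1}-m_i}{(m_{i+1}-m)^2}\le\frac1{m_j-m}\quad\text{if }m<m_j.
\end{equation}
Let $\varphi_S$ be the part of $\varphi$ that descends from a segment $S$ of generation $j$. Iterating \eqref{eq:var}, we find
\begin{equation}\label{eq:behind}
\E\|g(\varphi_S)\|_2^2\le\frac{3q^j}{m_j-m}\quad\text{if }m<m_j.
\end{equation}

We now prove (i). For $m<m_0$ use \eqref{eq:behind}, and for $m>m_K$ use \eqref{eq:disjoint}. Let $m_j<m<m_{j+1}$. By \eqref{eq:disjoint}, the projection of generation $j$ has squared norm $(m-m_j)^{-1}$. Counting midpoints gives $g_S\le(m-m_j)^{-1}+(m_{j+1}-m)^{-1}$ for $S$ of generation $j$, so the next step in \eqref{eq:var} adds at most this much. By \eqref{eq:sum} the later steps add at most $2(m_{j+1}-m)^{-1}$.

For $j$ as in (ii), the descendants of a segment $S$ of generation $j$ lie within vertical distance $(m_{j+1}-m_j)q^{j+1}\le2\eta\ell_j$ of the line through $S$. Since $q^j\ge\ell_j$, this gives (iii).

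Let $\vartheta\in W_j$. By \eqref{eq:disjoint}, a line of slope $m$ meets only one $\supp\varphi_S$ with $S$ of generation $j$. Since $m-m_j\ge\eta$, it crosses the strip just described within length $O(\ell_j)$. This is the first assertion of (ii). For the second, only pairs of children $S',S''$ of a common $S$ at distance $O(\rho_0)$ contribute. There are $O(q^{-j-1}\cdot\rho_0q^{-j-1})$ such pairs. By the Cauchy--Schwarz inequality and \eqref{eq:behind}, each contributes $O(q^{j+1}/(L\eta))$. The total is $O(\rho_0/(\eta\ell_j))$.
\end{proof}

\section{A necessary condition}\label{sec:nec}

\begin{prop}\label{prop:lower}
There are constants $c_0,c,L_0>0$ with the following property. Let $L\ge L_0$ and $1\le J\le c_0L^2$. Let $R_0=1$ and $R_i\ge L^4R_{i-1}$ for $1\le i\le J$. Then there is a random probability density $f$ in $B(0,2)$ with
\[\E\,|\{A_rf>c\}|\ge cL^{-2}\quad\text{for all }r\in\bigcup_{i=1}^J[R_i,LR_i].\]
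\end{prop}

Taking $L\approx N^{1/3}$ shows that, in the plane, the bound $\log N$ in Theorem \ref{thm:weak} for $N$ consecutive powers of two is sharp.

\subsection{Proof of Proposition \ref{prop:lower}}
For $P\subset[0,\pi/4]$ put
\[T_r^Pf(x)=\int_Pf(x-re^\perp(\vartheta))\,d\vartheta\le2\pi A_rf(x),\qquad\I_r(f,P)=r\|T_r^Pf\|_2^2.\]
We have $e^\perp(\vartheta-\alpha)-e^\perp(\vartheta+\alpha)=2\sin\alpha\,e(\vartheta)$. So expanding the square and substituting $\rho=2r\sin\alpha$ gives
\begin{equation}\label{eq:energy}
\I_r(f,P)\le2\iint f*\tilde f(\rho e(\vartheta))\,1_P(\vartheta+\alpha)1_P(\vartheta-\alpha)\,d\rho\,d\vartheta.
\end{equation}

We construct random densities $f_i$ and deterministic sets $V_i,P_i$, each a finite union of closed intervals. The directions in $P_i$ will serve the radii in $[R_i,LR_i]$, and those in $V_i$ are still available. We start with $V_0=[0,\pi/4]$ and the uniform density $f_0$ on the unit disc. At each stage $V_i$ will be disjoint from $P_1,\dots,P_i$, and for an absolute constant $C_1$,
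\begin{equation}\label{eq:induct}
|V_i|\ge\tfrac\pi4-C_1iL^{-2}\ge\tfrac12,\qquad\E\,\I_r(f_i,V_i)\le C_1L^2R_i\quad(r\ge1).
\end{equation}
The inequality $\frac\pi4-C_1iL^{-2}\ge\frac12$ fixes $c_0$. For $i=0$ the last bound follows from \eqref{eq:energy}.

\emph{The inductive step.} Let $\eta>0$ be small and let $\theta_0<\dots<\theta_K$ be the points of $L\eta\mathbb Z\cap V_{i-1}$. Call $j$ good if $[\theta_j,\theta_j+L\eta]\subset V_{i-1}$. For small $\eta$ there are $\approx(L\eta)^{-1}$ good indices. Take $\varphi$ from Lemma \ref{lem:blinds}. Let $M$ be a large integer, chosen after $\eta$, and put
\[w=LR_i\eta,\qquad\epsilon=\frac1{Mw},\qquad f_i(y)=\frac1M\sum_{l=1}^M\epsilon^{-2}\varphi_l\Big(\frac{y-y_l}\epsilon\Big).\]
Here, given $f_{i-1}$, the $y_l$ have density $f_{i-1}$, the $\varphi_l$ are copies of $\varphi$, and all are independent. The support moves by at most $\epsilon$, and we make the sum of these displacements over all stages at most $1$.

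The conditional mean of $f_i$ is the convolution of $f_{i-1}$ with a probability density. So independence and \eqref{eq:energy} give, for every $P$,
\begin{equation}\label{eq:step}
\E\,\I_r(f_i,P)\le\E\,\I_r(f_{i-1},P)+2w\iint\Gamma(\rho e(\vartheta))\,1_P(\vartheta+\alpha)1_P(\vartheta-\alpha)\,d\rho\,d\vartheta.
\end{equation}
Now $2r\sin\alpha=\epsilon\rho$ and $|\rho|\le2$, so that $|\alpha|\le2\epsilon$ for $r\ge1$. Define
\[p_j=\frac{5C_*\epsilon\ell_j}{R_i},\qquad P_i=\bigcup_{j\text{ good}}W_j\cap p_j\big(\mathbb Z+[0,L^{-1}]\big).\]
For large $M$ we have $|P_i|\approx L^{-2}$. Obtain $V_i$ from $V_{i-1}$ by removing the open $\eta/L$-neighborhoods of the $\theta_j$ and an open neighborhood of $P_i$ of measure at most $2|P_i|$. This removes measure $O(L^{-2})$.

\emph{Available directions.} For $P=V_i$ and small $\epsilon$, the angle $\vartheta$ in \eqref{eq:step} is at distance at least $\eta/(2L)$ from every $\theta_j$. By Lemma \ref{lem:blinds}(i) the last term of \eqref{eq:step} is $O(wL/\eta)=O(L^2R_i)$. Since $R_{i-1}\le R_i/2$, this proves \eqref{eq:induct} if $C_1$ is large enough.

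\emph{Earlier directions.} Let $i'<i$ and let $\gamma>0$ be the distance from $P_{i'}$ to $V_{i-1}$. For $P=P_{i'}$ and small $\epsilon$, the last term of \eqref{eq:step} is $O(w/\gamma)$. By choosing $\eta$ small we make it at most $L^{-2}/J$.

\emph{New directions.} Let $P=P_i$ and $R_i\le r\le LR_i$, and suppose that the integrand in \eqref{eq:step} is nonzero. For small $\epsilon$, the three angles $\vartheta$ and $\vartheta\pm\alpha$ lie in one $W_j$. By Lemma \ref{lem:blinds}(ii), $|\rho|\le C_*\ell_j$, and so $2|\alpha|\le2\epsilon|\rho|/r<p_j/2$. Hence $\vartheta\pm\alpha$ lie in the same component of $P_i$, which has length at most $p_j/L$. It follows that $\vartheta\in P_i$ and
\[|\rho|\le\rho_0:=\frac{5C_*\ell_jr}{LR_i}.\]
Since $\rho_0\ge\ell_j/L$, Lemma \ref{lem:blinds}(ii) bounds the last term of \eqref{eq:step} by
\[O\Big(w\,|P_i|\,\frac{r}{\eta LR_i}\Big)=O(rL^{-2}).\]
By \eqref{eq:induct}, the first term is at most $C_1L^2R_{i-1}\le C_1rL^{-2}$. Adding the increments from the later stages, we see that $f=f_J$ satisfies
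\begin{equation}\label{eq:L2bound}
\E\|T_r^{P_i}f\|_2^2\lc L^{-2}\qquad(R_i\le r\le LR_i).
\end{equation}

\emph{Supports.} Let $j$ be good. By Lemma \ref{lem:blinds}(iii), $\supp f_i$ is covered by $O(M/\ell_j)$ rectangles of size $\epsilon\ell_j\times\epsilon\eta\ell_j$ parallel to $e(\theta_j)$. We choose the later displacements so small that the doubles of these rectangles cover $\supp f$.

The set $re^\perp(P_i\cap W_j)$ consists of $O(\eta/p_j)$ arcs. They have length at most $rp_j/L\lc\epsilon\ell_j$, and their tangents are within $2\eta$ of $\pm e(\theta_j)$. So the sum of a rectangle and an arc has area $O(\epsilon^2\eta\ell_j^2)$. The total area for this $j$ is
\[\lc\frac M{\ell_j}\cdot\frac{\eta R_i}{\epsilon\ell_j}\cdot\epsilon^2\eta\ell_j^2=\frac{\eta^2R_i}w=\frac\eta L.\]
Summing over $j$ gives $|\supp T_r^{P_i}f|\lc L^{-2}$.

\emph{Conclusion.} The function $T=T_r^{P_i}f$ has integral $|P_i|\approx L^{-2}$. By the support bound, for a small absolute $c'>0$ at least half of this integral comes from $\{T>c'\}$. The Cauchy--Schwarz inequality gives $|\{T>c'\}|\gtrsim L^{-4}/\|T\|_2^2$. Take expectations and use Jensen's inequality and \eqref{eq:L2bound}. \qed

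\subsection{Proof of Theorem \ref{thm:conv}(ii)}
Suppose that \eqref{eq:cond} fails. We claim that for all $n$ and $k_0$ there is a finite set $\mathcal K$ of indices $k\ge k_0$ with the following property. For all large $\Lambda$ there is a random probability density $f$ in $B(0,2)$ such that
\begin{equation}\label{eq:claim}
\sum_{k\in\mathcal K}\E\,|\{A_{\Lambda sr_k}f>c\}|\gtrsim n\quad\text{for all }s\in[1,2].
\end{equation}

If the number of radii in an interval $[R,2R]$ is unbounded, this follows from Proposition \ref{prop:lower} with $J=1$ and a fixed $L$. So assume that this number is bounded.

There are arbitrarily large $L$ for which at least $L^3$ indices $k\ge k_0$ satisfy $r_k\le\frac L2r_{k+n}$. Otherwise $\sum_k(r_{k+n}/r_k)^4<\infty$, and the inequality of arithmetic and geometric means would give $\sum_kr_{k+4n}/r_k<\infty$. An interval $[R,L^4R]$ contains at most a constant multiple of $\log L$ radii. So for large $L$ we can select $J=\lfloor c_0L^2\rfloor$ of these indices, say $k_1,\dots,k_J$, such that $R_i=\Lambda r_{k_i+n}$ satisfies $R_{i+1}\ge L^4R_i$. Then $\Lambda sr_k\in[R_i,LR_i]$ for $k_i\le k\le k_i+n$ and $s\in[1,2]$. Proposition \ref{prop:lower} now gives \eqref{eq:claim}.

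For large $\Lambda$ the sets in \eqref{eq:claim} lie in disjoint annuli. Take $n=4^j$, take $k_0\ge j$ with $r_{k_0}\le\frac14$, and take $\Lambda=\Lambda_j\ge2^{j+2}$ large. After rescaling we obtain a random probability density $f^{(j)}$ such that, for each $s\in[1,2]$, the set
\[\Big\{\max_{k\in\mathcal K}A_{sr_k}f^{(j)}>c\Lambda_j^2\Big\}\subset B(0,1)\]
has expected measure $\gtrsim4^j\Lambda_j^{-2}$.

Take $\lceil2^{-j}\Lambda_j^2\rceil$ independent copies of $f^{(j)}$ and translate them independently and uniformly in $B(0,2)$. Let $g_j$ be $j\Lambda_j^{-2}$ times their sum. Then $\|g_j\|_1\le2j2^{-j}$. For fixed $x\in B(0,1)$ and $s\in[1,2]$,
\[\P\Big(\sup_{k\ge j}A_{sr_k}g_j(x)\le cj\Big)\le\exp(-c''2^j)\]
with an absolute $c''>0$. By the Borel--Cantelli lemma and Fubini's theorem, some realization of $g=\sum_jg_j\in L^1$ satisfies $\limsup_kA_{sr_k}g(x)=\infty$ for almost every $(x,s)\in B(0,1)\times[1,2]$. To reach almost every $(x,s)$, do this for each sequence $(2^lr_k)_k$, $l\in\mathbb Z$, and add countably many translates with summable weights. \qed

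\end{document}
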